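# Bethe eigenstates and KP: a characterization by Plücker relations

Claude

*Autonomous unpublished manuscript*

## Abstract

Chapter 3 of Zuparic's thesis [Z] shows that two quantities of the six vertex model are restricted KP τ-functions: the domain wall partition function (DWPF), and the XXZ scalar product when one set of rapidities obeys the Bethe equations. We prove the converse, and extend both directions to arbitrary states. A non zero scalar product with fewer particles than sites is a τ-function if and only if the Bethe equations hold for some twist. More generally, a state has two overlaps with off-shell Bethe vectors, one for each reference state. If both are τ-functions, then the state is an eigenvector of a twisted transfer matrix. Away from roots of unity this characterizes the eigenvectors, and we also find all states for which one overlap is a τ-function. The homogeneous chain and coinciding rapidities are included.

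**Outline, with the main references used.** *Section 1* reviews the model, following [Z, KBI], and states the three main theorems. *Section 2* represents states by antisymmetric polynomials, in the spirit of the weight functions of [TV], and relates the two overlaps by Hodge duality. *Section 3* rewrites the linear system of Belliard and Slavnov [BS] as an exterior product, and solves it with no assumption on its rank. *Section 4* contains the main new argument, which derives the eigenvalue equation from the Plücker relations. *Section 5* classifies the states with one τ-function overlap. *Section 6* uses Korepin's sum formula [K] to treat higher spin and resonant inhomogeneities, under a degree condition. It also shows that our hypothesis on the inhomogeneities cannot simply be dropped.

## 1. The XXZ chain and KP

**Earlier work.** The τ-function property was found in [FWZ1, FWZ2, Z], from the determinants of Izergin [I] and Slavnov [S1]. The latter also holds with a twist [S2]. The correspondence was then extended to discrete KP [FS], to two-component hierarchies [T], and to a general class of models [A], the last using [BS]. All of these results give sufficient conditions. In the other direction, section 4.1 of [FWZ2] reports explicit cases in which the off-shell scalar product is not a τ-function. We know of no earlier necessary condition. The use of both reference states is related to [PS], and to the expression of Slavnov's determinant as a partial DWPF [KM, FW].

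### 1.1 Overview of the model

**The monodromy matrix.** Fix $q=p^2\neq0,1$, and non zero inhomogeneities $w_1,\dots,w_M$ with chosen square roots. Up to a scalar factor, the $L$-operator of [Z, section 3.4.1] is

$$L_k(x)=\begin{pmatrix}(qx-w_k)e_\uparrow+p(x-w_k)e_\downarrow&(q-1)\sqrt{xw_k}\,\sigma^-\\ (q-1)\sqrt{xw_k}\,\sigma^+&p(x-w_k)e_\uparrow+(qx-w_k)e_\downarrow\end{pmatrix},$$

where $\sigma^\pm$ and the projectors $e_\uparrow,e_\downarrow$ act on site $k$. We write

$$L_1(x)\cdots L_M(x)=\begin{pmatrix}A(x)&\sqrt x\,B(x)\\ \sqrt x\,C(x)&D(x)\end{pmatrix}.$$

Each of $B(x)$ and $C(x)$ is a commuting family, polynomial in $x$ of degree at most $M-1$. Let $\mathcal H_N$ be the space of states with $N$ spins down, and let $|0\rangle$ and $|1\rangle$ have all spins up and all spins down. Spin reversal, $\Psi\mapsto\bar\Psi$, exchanges $A$ with $D$ and $B$ with $C$.

**Notation and standing assumption.** Put

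$$f^\pm(x)=f(q^{\pm1}x),\qquad d(x)=\prod_{k=1}^M(x-w_k),\qquad a=d^+.$$

The eigenvalues of $A$ and $D$ on $|0\rangle$ and $\langle0|$ are $a$ and $p^Md$. Until section 6 we assume that the chain is *non resonant*:

$$w_k\neq qw_l\quad\text{for all }k,l.\tag{1}$$

Equivalently, $a$ and $d$ are coprime. The $w_k$ may coincide, so the homogeneous chain satisfies (1) for every $q$.

**Eigenstates.** For $(\alpha,\delta)\neq(0,0)$, the twisted transfer matrix on $\mathcal H_N$ is

$$t(x)=\alpha p^{-N}A(x)+\delta p^{N-M}D(x).$$

An *eigenstate* is a non zero $\Psi$ such that, for some $(\alpha,\delta)$, we have $t(x)\Psi=\beta(x)\Psi$ for all $x$. In that case $\bar\Psi$ is an eigenstate with the same $\beta$, and with $\alpha,\delta$ exchanged.

**The two overlaps.** To $\Psi\in\mathcal H_N$ we attach the symmetric polynomials

$$F_\Psi=\langle0|C(u_1)\cdots C(u_N)|\Psi\rangle,\qquad F_{\bar\Psi}=\langle1|B(u_1)\cdots B(u_{M-N})|\Psi\rangle.$$

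### 1.2 Restricted τ-functions

As in [FWZ2], a non zero symmetric polynomial $F(u_1,\dots,u_N)$ is a *restricted KP τ-function* if its Schur coefficients obey the Plücker relations. We simply call it a τ-function. Equivalently, $F=\det[f_j(u_i)]/\Delta(u)$ for some polynomials $f_j$, where $\Delta(u)=\prod_{i<j}(u_i-u_j)$.

Let $\mathcal P_n$ be the polynomials of degree at most $n$, and let $E_n$ be the span of $x,\dots,x^{n-1}$. Identifying $f_1\wedge\dots\wedge f_N$ with $\det[f_j(u_i)]$, we set

$$\Phi_\Psi=u_1\cdots u_N\,\Delta(u)\,F_\Psi\ \in\ \textstyle\bigwedge^NE_{M+N}.$$

Then $F_\Psi$ is a τ-function exactly when $\Phi_\Psi$ is *decomposable*, meaning that it spans $\bigwedge^NV$ for an $N$-dimensional space $V$.

We recall that a non zero $N$-vector $\Phi$ is divisible by the product of any independent vectors $f$ with $f\wedge\Phi=0$. If there are $N-1$ such vectors, then $\Phi$ is decomposable.

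### 1.3 Statement of the results

**Theorem 1.** *Let $0<N<M$ and $0\neq\Psi\in\mathcal H_N$. Any two of the following statements imply the third.*

1. *$F_\Psi$ is a τ-function.*
2. *$F_{\bar\Psi}$ is a τ-function.*
3. *$\Psi$ is an eigenstate.*

*Every eigenspace is spanned by states satisfying 1 and 2. If $q$ is not a root of unity, then 3 alone implies 1 and 2.*

**Theorem 2.** *Let $0<N<M$, let $v_1,\dots,v_N$ be any non zero numbers, and put $Q(x)=\prod_j(x-v_j)$. Suppose that*

$$S(u)=\langle0|C(u_1)\cdots C(u_N)B(v_1)\cdots B(v_N)|0\rangle$$

*is not identically zero. Then $S$ is a τ-function if and only if*

$$Q\ \text{ divides }\ \alpha\,aQ^-+\delta\,dQ^+\quad\text{for some }(\alpha,\delta)\neq(0,0).\tag{2}$$

Condition (2) is Baxter's form of the twisted Bethe equations. For $N=M$ the scalar product is a multiple of the DWPF, and no condition arises.

**Theorem 3.** *Let $q$ not be a root of unity, and let $0\ne\Psi\in\mathcal H_N$ with $1\le N\le M$. Then $F_\Psi$ is a τ-function if and only if the line through $\Psi$ is a limit of lines through non zero vectors $C(v_1)\cdots C(v_{M-N})|1\rangle$. No equations are imposed on the $v_j$.*

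## 2. Polynomial form of the states

Let $\mathcal O=\mathbb C[x]/(d)$. Congruences are modulo $d$ unless stated otherwise, and square brackets denote reduction modulo $d$ in every variable. A *unit* is a polynomial invertible in $\mathcal O$. By (1), the polynomials $x$, $a$ and $d^-$ are units. A space of polynomials contains a unit if and only if no $w_k$ is a common zero of its elements.

### 2.1 The wheel condition

Let $\mathcal W_N$ consist of the $\Phi\in\bigwedge^NE_{M+N}$ that satisfy

$$\Phi(x,x/q,u_3,\dots,u_N)\equiv0\pmod{d(x)}.\tag{3}$$

There is no condition when $N\le1$.

**Lemma 1.** *The maps $\Psi\mapsto\Phi_\Psi$ and $\Phi\mapsto[\Phi]$ are isomorphisms $\mathcal H_N\to\mathcal W_N\to\bigwedge^N\mathcal O$.*

**Proof.** Both outer spaces have dimension $\binom MN$. It suffices to show that both maps are injective and that $\Phi_\Psi$ satisfies (3).

**Freezing the first site.** With primes for the chain on sites $2,\dots,M$, we have

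$$C(x)=(q-1)\sqrt{w_1}\,\sigma^+A'(x)+\big(p(x-w_1)e_\uparrow+(qx-w_1)e_\downarrow\big)C'(x).$$

For $\Psi=|{\uparrow}\rangle\otimes\Psi_\uparrow+|{\downarrow}\rangle\otimes\Psi_\downarrow$ this gives

$$F_\Psi(w_1,u_2,\dots,u_N)=\frac{a(w_1)}{\sqrt{w_1}}\prod_{i\ge2}(qu_i-w_1)\;F_{\Psi_\downarrow}(u_2,\dots,u_N).\tag{4}$$

If $\Psi_\downarrow=0$, it also gives $F_\Psi=\prod_ip(u_i-w_1)\,F_{\Psi_\uparrow}$. Since $a(w_1)\ne0$, induction on $M$ shows that the first map is injective.

**Reordering the sites.** By the Yang-Baxter equation, exchanging $w_k$ and $w_{k+1}$ conjugates $A,B,C,D$ by a permuted $R$-matrix. This matrix is invertible by (1), and can be normalized to fix $\langle0|$ and $\langle1|$. We may therefore reorder the sites, transporting $\Psi$, without changing either overlap.

Hence (4) gives $F_\Psi(w_k,w_k/q,\dots)=0$ for every $k$. This proves (3) for distinct $w_k$, and the general case follows by continuity.

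**Injectivity of the reduction.** Let $\Phi=u_1\cdots u_N\Delta F\in\mathcal W_N$, and let $I_k$ be the ideal generated by $d(u_1),\dots,d(u_k)$. We show that $\Phi\in I_k$ implies $\Phi\in I_{k-1}$. Put

$$y=u_k,\qquad U(y)=\prod_{i<k}(y-u_i),\qquad G=\Delta(u_1,\dots,u_{k-1})F,$$

and work in $\mathcal R[y]$, where $\mathcal R=\mathbb C[u_i:i\neq k]/I_{k-1}$.

The factors $u_i$, and the factors $u_i-u_j$ with $j>k$, are not zero divisors modulo $I_k$. Thus $d(y)$ divides $UG$ in $\mathcal R[y]$. By Lagrange interpolation, the remainder of $F$ on division by $U(qy)$ is

$$\sum_{i<k}F|_{y=u_i/q}\prod_{j<k,\ j\neq i}\frac{qy-u_j}{u_i-u_j}.$$

Each $F|_{y=u_i/q}$ is divisible by $d(u_i)$ because of (3), and $\Delta(u_1,\dots,u_{k-1})$ clears the denominators. So $U(qy)$ divides $G$ in $\mathcal R[y]$.

The elements $d(u_i/q)$, $i<k$, are invertible in $\mathcal R$, so $d(y)$ and $U(qy)$ generate the unit ideal. Their product therefore divides $UG$. This product has degree $M+k-1$ and an invertible leading coefficient, whereas $\deg_yUG\le M+k-2$. Hence $UG=0$ in $\mathcal R[y]$, and $\Phi\in I_{k-1}$. $\square$

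**Isotropic spaces.** Put $\{f,g\}=[fg^--f^-g]$, and call a space of polynomials *isotropic* if this bracket vanishes on it. Laplace expansion along two rows shows that $\bigwedge^NV\subset\mathcal W_N$ if and only if the $N$-dimensional space $V\subset E_{M+N}$ is isotropic. We record two consequences of lemma 1, and one of the definition.

- **(a)** Up to scalars, the states for which $F_\Psi$ is a τ-function correspond to the $N$-dimensional isotropic subspaces $V\subset E_{M+N}$. Such a $V$ is determined by $[V]$.
- **(b)** An isotropic subspace of $E_{M+N}$ of dimension at least $N\geq1$ embeds in $\mathcal O$.
- **(c)** If an isotropic space contains a unit, then $f^-\equiv\mu f$ on it, for a fixed $\mu\in\mathcal O$.

### 2.2 Relating the two overlaps

Define a non degenerate symmetric form on $\mathcal O$ by summing residues over the zeros of $d$:

$$(f,g)=\sum_{d(x)=0}\operatorname{Res}\frac{fg}{a\,d\,d^-}\,\frac{dx}x.$$

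For $\phi\in E_{2M}$, the residues of $\phi\,dx/(x\,a\,d)$ at the zeros of $a$ and $d$ sum to zero. Substituting $x\to x/q$ in those at the zeros of $a$, we obtain

$$(d^-\phi+a\phi^-,\,1)=0,\qquad\phi\in E_{2M}.\tag{5}$$

Let $\Phi^-$ denote $\Phi$ with every variable divided by $q$.

**Lemma 2.** *Up to a non zero factor, $[\Phi_{\bar\Psi}^-]$ is the Hodge dual of $[\Phi_\Psi]$ for this form. In particular, one is decomposable if and only if the other is, and their subspaces of $\mathcal O$ are then orthogonal complements.*

**Proof.** First let the $w_k$ be distinct. Take an $N$-element set of sites $I$, with complement $J$. Reorder the sites so that $I$ comes first, and let $\psi_I$ be the coefficient of $|{\downarrow}^N{\uparrow}^{M-N}\rangle$ in the transported state. Iteration of (4) gives

$$F_\Psi(w_I)=\psi_I\prod_{i\in I}\frac{a(w_i)}{\sqrt{w_i}}.$$

For the other overlap we freeze the last site. With primes now for the sites $1,\dots,M-1$,

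$$B(x)=(q-1)\sqrt{w_M}\,A'(x)\sigma^-+B'(x)\big(p(x-w_M)e_\uparrow+(qx-w_M)e_\downarrow\big).$$

Thus

$$\langle1|B(w_M/q)=-p^{M+1}w_M^{-1/2}d^-(w_M)\,\langle1'|\otimes\langle{\uparrow}|,$$

and each further $B(x)$ acts as $p(x-w_M)B'(x)$. Iteration gives

$$F_{\bar\Psi}(w_J/q)=\psi_I\prod_{j\in J}\frac{-p^{M+1}d^-(w_j)}{\sqrt{w_j}}.$$

Extend the form to $\bigwedge^N\mathcal O$ by determinants. For $\xi\in\bigwedge^N\mathcal O$, the Cauchy-Binet formula reads

$$([\Phi_\Psi],\xi)=\sum_I\frac{\Phi_\Psi(w_I)\,\xi(w_I)}{\prod_{i\in I}\big(w_i\,a(w_i)\,d^-(w_i)\prod_{k\neq i}(w_i-w_k)\big)}.$$

If $\epsilon_I$ is the sign of the shuffle $(I,J)$, then

$$\prod_{i\in I}\prod_{k\neq i}(w_i-w_k)=(-1)^{\binom N2}\epsilon_I\,\frac{\Delta(w)\Delta(w_I)}{\Delta(w_J)}.$$

Substituting these expressions, we find

$$([\Phi_\Psi],\xi)=\frac{\gamma}{\prod_k\sqrt{w_k}\,d^-(w_k)}\cdot\frac{\sum_I\epsilon_I\,\xi(w_I)\,\Phi^-_{\bar\Psi}(w_J)}{\Delta(w)},$$

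where $\gamma\neq0$ depends only on $p,M,N$. The last fraction is the coefficient of $[\Delta(u_1,\dots,u_M)]$ in $\xi\wedge[\Phi^-_{\bar\Psi}]\in\bigwedge^M\mathcal O$. This is the asserted duality.

When $\mathcal O$ is identified with $\mathcal P_{M-1}$, both sides are continuous in $w$ on the domain (1). The identity therefore holds for coinciding $w_k$ as well. $\square$

## 3. From eigenstates to τ-functions

### 3.1 The eigenvalue equation as an exterior product

Put $U(x)=\prod_{i=1}^N(x-u_i)$. In our normalization, the standard action of the transfer matrix on an off-shell Bethe vector [KBI, chapter VII] is

$$\langle0|\prod_{i=1}^NC(u_i)\;t(u_0)=\sum_{j=0}^N\frac{u_0}{u_j}\,\frac{(\alpha aU^-+\delta dU^+)(u_j)}{\prod_{k\neq j}(u_j-u_k)}\,\langle0|\prod_{k\neq j}C(u_k),\tag{6}$$

where $k$ ranges over $0,\dots,N$. The same coefficients give the action of $t(u_0)$ on $\prod_iB(u_i)|0\rangle$. For a polynomial $\beta$, introduce Baxter's difference operator

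$$\mathcal LR=\alpha\,aR^-+\delta\,dR^+-\beta R.$$

The following lemma is a form of the linear system of [BS].

**Lemma 3.** *A state $\Psi\in\mathcal H_N$ satisfies $t(x)\Psi=\beta(x)\Psi$ for all $x$ if and only if $\mathcal LR\wedge\Phi_\Psi=0$ for all $R\in\mathcal P_N$.*

**Proof.** Since $U(u_j)=0$ for $j\geq1$, eq. (6) gives

$$\langle0|\prod_{i=1}^NC(u_i)\,\big(t(u_0)-\beta(u_0)\big)|\Psi\rangle=\frac{(\mathcal LU\wedge\Phi_\Psi)(u_0,\dots,u_N)}{u_1\cdots u_N\,\Delta(u_0,\dots,u_N)}.$$

Sufficiency now follows from lemma 1. For necessity, fix generic $u_0,\dots,u_N$ and let each in turn play the role of $u_0$. The resulting $N+1$ polynomials $U$ span $\mathcal P_N$. $\square$

**Proposition 1.** *Let $\beta$ be an eigenvalue of $t$ on $\mathcal H_N$, with $N\geq1$. Put*

$$\mathcal I=\mathcal L\mathcal P_N,\qquad\mathcal K=\{g\in E_{M+N}:\{f,g\}=0\text{ for all }f\in\mathcal I\}.$$

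*Then $\mathcal K$ is isotropic, and the eigenspace corresponds to $\{\Phi\in\bigwedge^N\mathcal K:\mathcal I\wedge\Phi=0\}$.*

**Proof.** We have $\mathcal Lx-x\mathcal L1=(q-1)x(\delta d-\alpha a/q)$. If $\alpha\neq0$ this is a unit, so $\mathcal I$ contains a unit $f$. If $\alpha=0$, the same formula shows that $\mathcal I$ contains an $f$ for which $f^-$ is a unit. In both cases $\{f,g\}=0$ forces the pair $g,g^-$ to be an $\mathcal O$-multiple of the pair $f,f^-$. Hence $\mathcal K$ is isotropic, and $\bigwedge^N\mathcal K\subset\mathcal W_N$.

By lemmas 1 and 3, it remains to show that $\Phi_\Psi\in\bigwedge^N\mathcal K$ for every eigenvector $\Psi$. Take $f\in\mathcal I$ and evaluate $f\wedge\Phi_\Psi=0$ at $(x,x/q,u_2,\dots,u_N)$. By (3), only two terms survive modulo $d(x)$. They give $\{f,\Phi_\Psi(\cdot,u_2,\dots,u_N)\}=0$, as required. $\square$

**Proof of theorem 1, first part.** Let $r=\dim\mathcal I$. By proposition 1 we have $\mathcal I\subset\mathcal K$, and the eigenspace is $\bigwedge^r\mathcal I\wedge\bigwedge^{N-r}\mathcal K$. It is therefore spanned by decomposable vectors.

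Suppose that 2 and 3 hold. Then $[\Phi_\Psi]$ is decomposable by lemma 2. Since $\mathcal K$ embeds in $\mathcal O$ by (b), $\Phi_\Psi$ is decomposable too, which is statement 1. By spin reversal, 1 and 3 imply 2. The spanning assertion follows.

If $R$ is monic of degree $n$, the coefficient of $x^{M+n}$ in $\mathcal LR$ is $\alpha q^{M-n}+\delta q^n-\beta_M$, where $\beta_M$ is the coefficient of $x^M$ in $\beta$. When $q$ is not a root of unity, this vanishes for at most two values of $n$. Then $\dim\ker\mathcal L\le2$ and $r\geq N-1$, so every eigenvector is decomposable.

The remaining implication, that 1 and 2 give 3, is proposition 2 below. $\square$

**An illustrative example.** Take $q=-1$, $M=8$, $N=4$, $\alpha=\delta=1$ and $\beta=a+d$. The odd polynomials in $E_{12}$ form a six-dimensional isotropic space. It contains $\mathcal I$, which is spanned by $x\beta$ and $x^3\beta$. By lemmas 1 and 3,

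$$x\beta\wedge x^3\beta\wedge(x\wedge x^3+x^5\wedge x^7)$$

is an eigenstate of the periodic chain, and it is not decomposable. This is a degeneracy of the kind studied in [FM]. Also, the four-dimensional spaces of odd polynomials form a family of dimension $8>M-N$. Thus the restriction on $q$ is needed both in the last sentence of theorem 1 and in theorem 3.

### 3.2 The DWPF with frozen rapidities

The state $|1\rangle$ is an eigenstate with $(\alpha,\delta)=(1,0)$ and $\beta=d$. The kernel of $\mathcal L$ on $\mathcal P_M$ is then $\mathbb Ca$. By lemma 3, $\Phi_{|1\rangle}$ is decomposable, with $M$-dimensional isotropic space

$$Z=Z(d)=\{aR^--dR:R\in\mathcal P_M\}\subset E_{2M}.$$

This recovers the result of [FWZ1, Z] on the DWPF. Direct substitution gives

$$d^-\phi+a\phi^-\equiv0,\qquad\phi\in Z.\tag{7}$$

**Lemma 4.** *Let $P=\prod_{j=1}^{M-N}(x-v_j)$ with all $v_j\ne0$. Put $\Psi=\prod_jC(v_j)|1\rangle$ and $V_P=\{f\in E_{M+N}:fP\in Z\}$. Then $\dim V_P\geq N$, with equality if and only if $\Psi\neq0$. In that case $\Phi_\Psi$ spans $\bigwedge^NV_P$.*

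**Proof.** Divisibility by $P$ imposes at most $M-N$ conditions on $Z$. So $Z$ has a basis $Pf_1,\dots,Pf_N,\phi_1,\dots,\phi_{M-N}$. Use it to write $F_\Psi(u)=F_{|1\rangle}(u,v)$ as a determinant. Absorb $\Delta(v)$ by replacing the rows at the $v_j$ with divided differences, which remain meaningful when the $v_j$ coincide.

These divided differences annihilate the multiples of $P$, so the determinant is block triangular. Hence $\Phi_\Psi=c\,f_1\wedge\dots\wedge f_N$, where $c\neq0$ exactly when the $\phi_i$ are independent modulo $P$. $\square$

## 4. From τ-functions to eigenstates

### 4.1 Reconstructing the difference operator

**Proposition 2.** *Let $0<N<M$. If $F_\Psi$ and $F_{\bar\Psi}$ are τ-functions, then $\Psi$ is an eigenstate.*

**Proof.** Let $V\subset E_{M+N}$ and $\bar V\subset E_{2M-N}$ be the two isotropic spaces. Lemma 2 gives

$$[V]=[\bar V^-]^\perp.\tag{8}$$

By lemma 3, it suffices to find $\alpha,\delta,\beta$ with $\mathcal L\mathcal P_N\subset V$. There are two cases.

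**Case 1, $\bar V^-$ contains a unit.** By isotropy there is $\rho\in\mathcal O$ with $d^-g\equiv-\rho\,ag^-$ for all $g\in\bar V$. For $R\in\mathcal P_N$, apply (5) to $\phi=gR$. This gives

$$\big(a(R^--\rho R),\,g^-\big)=0.$$

By (8), there are $f_0,\dots,f_N\in V$ with

$$f_j\equiv a\,x^j(q^{-j}-\rho).\tag{9}$$

For $0\le j<N$, the polynomial $f_{j+1}-xf_j$ is divisible by $x$ and has degree at most $M+N$. By (9) we can therefore write

$$f_{j+1}-xf_j=(q-1)\big(q^j\,x\,d\,h_j-q^{-j-1}x^{j+1}a\big),\qquad h_j\in\mathcal P_{N-1}.\tag{10}$$

In particular $f_1-xf_0$ is a unit, so $f_0$ and $f_1$ have no common zero among the $w_k$. By (c), we have $f^-\equiv\mu f$ on $V$ for some $\mu$.

**Obtaining a constant twist.** Replace $x$ by $x/q$ in (10) and reduce modulo $d$. By (9), the left hand side becomes

$$\mu\big(f_{j+1}-q^{-1}xf_j\big)\equiv(q^{-1}-1)\,\mu\rho\,a\,x^{j+1}.$$

Since $a^-=d$, the right hand side becomes $(q-1)q^{j-1}x\,d^-h_j^-$. Hence

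$$d^-h_j^-\equiv-\mu\rho\,a\,(x/q)^j.$$

It follows that $d$ divides $(h_{j+1}-xh_j)^-$, so that $a$ divides $h_{j+1}-xh_j$, for $0\le j\le N-2$. This polynomial has degree at most $N<M$, and so it vanishes. Thus $h_j=x^jh_0$. Since $\deg h_{N-1}\le N-1$, the polynomial $h_0$ is a constant, which we call $\delta$.

Now take $\alpha=1$ and $\beta=a+\delta d-f_0$. Then $\mathcal L1=f_0$, and the polynomials $\mathcal Lx^j$ obey the recursion (10). Therefore $\mathcal Lx^j=f_j\in V$ for $0\le j\le N$.

**Case 2, all of $\bar V^-$ vanishes at a zero $w$ of $d$.** By (8), there is $f\in V$ with $f\equiv d/(x-w)$. Let $e$ be the monic greatest common divisor of $d$ and all elements of $V$, and write

$$d=e\,d_1,\qquad V=eV_1,\qquad f=ef_1,\qquad m=\deg d_1.$$

Since $e$ divides $d/(x-w)$, we have $d_1=(x-w)d_2$, and $d_2$ divides $f_1$.

The space $V_1\subset E_{m+N}$ is isotropic modulo $d_1$, because $e^-$ is a unit. It contains an element coprime to $d_1$. By (c), $d_2$ also divides $f_1^-$. Hence $x\,d_2\,d_2^+$ divides the non zero polynomial $f_1$, so $2m-1\le m+N-1$, that is, $m\le N$. But the $N$-dimensional space $[V]$ lies in $e\mathcal O$, which has dimension $m$. Therefore $m=N$ and $[V]=e\mathcal O$.

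The space $eZ(d_1)\subset E_{M+N}$ is also isotropic of dimension $N$, and by (b) its reduction is $e\mathcal O$. By (a) it equals $V$. Finally, for $(\alpha,\delta)=(0,1)$ and $\beta=e\,d_1^+$, we have

$$\mathcal LR=e\,(d_1R^+-d_1^+R)\in eZ(d_1),\qquad R\in\mathcal P_N.\qquad\square$$

This completes the proof of theorem 1.

### 4.2 The Bethe equations

**Proof of theorem 2.** Put $\Psi=\prod_jB(v_j)|0\rangle$, so that $S=F_\Psi$ and $\bar\Psi=\prod_jC(v_j)|1\rangle$. By lemma 4, $F_{\bar\Psi}$ is a τ-function whether or not the Bethe equations hold, and its space $\bar V$ satisfies $Q\bar V\subset Z$. By theorem 1, $S$ is a τ-function if and only if $\Psi$ is an eigenstate. We show that this is equivalent to (2).

**Necessity of (2).** Let $\Psi$ be an eigenstate. Lemma 3, applied to $\bar\Psi$, gives

$$\phi=Q\,(\delta aR^-+\alpha dR^+-\beta R)\in Z,\qquad R\in\mathcal P_{M-N}.$$

For this $\phi$, eq. (7) rearranges to

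$$d^-R\;\mathcal LQ+aR^-(\mathcal LQ)^-\equiv0.$$

Since $M>N$, we may take both $R=1$ and $R=x$. As $q\neq1$, we obtain $\mathcal LQ\equiv(\mathcal LQ)^-\equiv0$, so $ad$ divides $\mathcal LQ$. But $\deg\mathcal LQ\le M+N<2M$. Hence $\mathcal LQ=0$, which is (2).

**Sufficiency of (2).** This is the usual Bethe ansatz argument, written so as to allow repeated roots. The vector $\prod_iB(u_i)|0\rangle$ is a polynomial in the coefficients of $U$, which we denote by $\mathcal B(U)$. Put $\hat Q(x)=(x-u_0)Q(x)$. By the analogue of (6), $t(u_0)\Psi$ is the sum of the residues, at the zeros $y$ of $\hat Q$, of

$$\frac{u_0}{y}\,\frac{(\alpha aQ^-+\delta dQ^+)(y)}{\hat Q(y)}\;\mathcal B\!\left(\frac{\hat Q(x)-\hat Q(y)}{x-y}\right).$$

By continuity this remains true when the $v_j$ coincide. Under (2) only $y=u_0$ contributes, and its residue is a multiple of $\Psi$. $\square$

## 5. States with one τ-function overlap

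**Proof of theorem 3.** The Plücker relations are closed conditions, so lemma 4 gives one direction. For the other, we must show that every $N$-dimensional isotropic $V\subset E_{M+N}$ is a limit of $N$-dimensional spaces $V_P$. We use induction on $M-N$. The case $M=N$ is trivial.

**Removing a common zero.** Suppose that $V=(x-w)V_1$, where $d=(x-w)d_1$. Then $V_1$ is isotropic for the shorter chain defined by $d_1$. By induction it is a limit of $N$-dimensional spaces $V_{P_1}$ of that chain, and we may take $P_1(w)\neq0$.

An element $aR^--dR$ of $Z(d)$ vanishes at $w/q$ exactly when $R$ does. These elements form the space $(x-w)(qx-w)Z(d_1)$. Hence $V_P=(x-w)V_{P_1}$ for $P=(x-w/q)P_1$, and $V$ is a limit of the required kind.

**An incidence variety.** Otherwise $V$ contains a unit. By (c), it lies in one of the spaces

$$\mathcal K_\mu=\{f\in E_{M+N}:f^-\equiv\mu f\}.$$

Let $X$ be the variety of all pairs $(\mu,V)\in\mathcal O\times\mathrm{Gr}(N,E_{M+N})$ with $V\subset\mathcal K_\mu$. It is locally cut out by $MN$ equations in a smooth variety of dimension $M+N(M-1)$. So every component of $X$ has dimension at least $M-N$.

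Put

$$\mathcal N_\mu=\{P\in\mathcal P_{M-N}:d^-P+\mu aP^-\equiv0\},\qquad c=\dim\mathcal N_\mu.$$

Embed $E_{M+N}$ in $\mathcal O\oplus\mathcal O$ by $f\mapsto f\oplus f^-$. By (5) and a dimension count, its orthogonal complement consists of the elements $d^-P\oplus aP^-$ with $P\in\mathcal P_{M-N}$. Such an element is orthogonal to the graph of $\mu$ exactly when $P\in\mathcal N_\mu$. Therefore

$$\dim\mathcal K_\mu=N-1+c.$$

On $X$ we thus have $c\geq1$, and for fixed $\mu$ the choices of $V$ form a Grassmannian of dimension $N(c-1)$.

**Counting parameters.** We divide $X$ into finitely many pieces, according to $c$ and to the monic greatest common divisor $e$ of $d$ and $\mathcal N_\mu^-$. Put $k=\deg e$ and $d_1=d/e$. The congruence defining $\mathcal N_\mu$ shows that $e$ also divides its elements. Hence

$$\mathcal N_\mu=e\,e^+Y,\qquad Y\subset\mathcal P_n,\qquad n=M-N-2k.$$

Every $g\in Y$ satisfies

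$$d^-e^+g+\mu\,a\,e^-g^-\equiv0\pmod{d_1}.\tag{11}$$

Since $Y^-$ contains an element coprime to $d_1$, the space $Y$ determines $\mu$ modulo $d_1$. This leaves $k$ parameters in $\mu$.

To bound the number of parameters in $Y$, we adapt the standard finiteness argument for the Wronski map [EH]. For a basis $g_1,\dots,g_c$ of a subspace of $\mathcal P_n$, consider the Casoratian

$$\det\big[g_i(q^{1-j}x)\big]_{i,j=1}^c\ \in\ x^{\binom c2}\,\mathcal P_{c(n+1-c)}.$$

It is linear in the Plücker coordinates. It is never zero: for a monic basis with distinct degrees, its leading coefficient is a Vandermonde determinant in the distinct numbers $q^{-\deg g_i}$. It therefore defines a finite morphism $\mathrm{Gr}(c,\mathcal P_n)\to\mathbb P^{c(n+1-c)}$.

By (11), adjacent columns of the Casoratian of $Y$ are proportional modulo a shift of $d_1$. Column operations then show that it is divisible by $\prod_{j=0}^{c-2}d_1(q^{-j}x)$. Hence $Y$ varies in a set of dimension at most $c(n+1-c)-(c-1)(M-k)$.

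Adding the parameters in $\mu$ and $V$, the piece has dimension at most

$$c(n+1-c)-(c-1)(M-k)+k+N(c-1)=M-N-c\,(c-1+k).$$

**The dense piece.** This bound is less than $M-N$ unless $c=1$ and $e=1$. In that case $\mathcal N_\mu=\mathbb CP$ with $P^-$ a unit, the line $\mathbb CP$ determines $\mu$, and $V=\mathcal K_\mu$. The points with $P(0)=0$ or $\deg P<M-N$ again form a set of dimension less than $M-N$.

The remaining points are therefore dense in every component of $X$. At each of them (7) gives $V_P\subset\mathcal K_\mu$. Since $\dim V_P\geq N$, we conclude that $V=V_P$. $\square$

## 6. General vacuum eigenvalues

We now drop (1), and also the relation $a=d^+$. Consider any model with the same $R$-matrix whose vacuum eigenvalues are non zero polynomials $a$ and $d$. This includes chains of arbitrary spins and inhomogeneities. Constant factors in $a$ and $d$ only change the twist in (2).

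**Korepin's sum formula.** Let primes denote complements in $\{1,\dots,N\}$, and let $a$, $d$ and $\mathsf f$, applied to sets, denote products. Then [K, I, KBI]

$$S=\sum_{|I|=|J|}a(u_I)\,d(u_{I'})\,d(v_J)\,a(v_{J'})\,K(v_J|u_I)\,K(u_{I'}|v_{J'})\,\mathsf f(u_{I'},u_I)\,\mathsf f(v_J,v_{J'}),\tag{12}$$

where, for sets of size $n$ and with non zero constants $c_n$,

$$\mathsf f(x,y)=\frac{qx-y}{p(x-y)},\qquad K(x|y)=c_n\frac{\prod_{i,j}(qx_i-y_j)}{\Delta(x)\Delta(y)}\det\left[\frac1{(x_i-y_j)(qx_i-y_j)}\right].$$

**Theorem 4.** *Let $N\geq2$, let the $v_j$ be distinct and non zero, and let the rational function $a/d$ have degree at least $2N-1$ in lowest terms. If $S$ is a τ-function, then (2) holds.*

**Proof.** By (12) we may write

$$\prod_iu_iQ(u_i)\cdot\Delta(u)\,S=\sum_Ia(u_I)\,d(u_{I'})\,\Theta_I(u).$$

Each $\Theta_I$ lies in $E_{2N}$ in every variable, and is divisible by $qu_j-u_i$ for $i\in I$ and $j\in I'$. The $\Theta_I$ are the components of one element $\Theta\in\bigwedge^N(E_{2N}\oplus E_{2N})$. The left hand side is the image of $\Theta$ under $\pi(g\oplus h)=ag+dh$.

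The degree condition makes $\pi$ injective. Hence $\Theta$ is decomposable, with a space $Y$ such that $\pi(Y)$ consists of multiples of $Q$. The factors $qu_j-u_i$ imply that

$$g_1^+h_2=g_2^+h_1\qquad\text{for all }g_1\oplus h_1,\ g_2\oplus h_2\in Y.$$

So each of the two projections of $Y$ is either zero or injective. If both are injective, then $h=\rho\,g^+$ on $Y$ for a fixed rational function $\rho$.

Put $Q_j=Q/(x-v_j)$, and let $G$ be the span of the $xQ_jQ_j^-$. The terms $I'=\emptyset$ and $I=\emptyset$ of (12) are single determinants. They show that the first projection, if injective, has image $G$, and that the second, if injective, has image $G^+$. When both are injective we get $\rho\,G^+=G^+$, which forces $\rho$ to be constant.

In every case there is thus a pair $(\alpha',\delta)\neq(0,0)$, independent of $j$, with

$$\alpha'xQ_jQ_j^-\oplus\delta\,xQ_jQ_j^+\in Y.$$

Its image under $\pi$ vanishes at $v_j$, so $(\alpha'aQ_j^-+\delta\,dQ_j^+)(v_j)=0$ for every $j$. This is (2) with $\alpha=-q\alpha'$. $\square$

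**A resonant example.** Take $N=2$, $q^2\neq1$, and the spin-$\frac12$ chain with inhomogeneities $(w_1,w_2,w_1/q,w_2/q)$. Let $w_1,w_2,v_1,v_2$ be generic. Both $a$ and $d$ are divisible by $e=(qx-w_1)(qx-w_2)$, so (12) gives

$$u_1u_2(u_1-u_2)\,S\ \in\ \textstyle\bigwedge^2(eE_4).$$

At $u=(w_1,w_2)$ exactly one term of (12) survives, so $S\neq0$. Every bivector of a three-dimensional space is decomposable, and hence $S$ is a τ-function. However, (2) would require

$$\frac{a(v_1)(v_1-qv_2)}{d(v_1)(qv_1-v_2)}=\frac{a(v_2)(v_2-qv_1)}{d(v_2)(qv_2-v_1)}.$$

This fails for generic $v$, since only the left hand side has a pole at $v_1=w_1$.

Thus theorem 2 is false without (1). Here $a/d$ has degree $2$, so the bound in theorem 4 is sharp for $N=2$. We have not determined the best bound for higher spin or resonant chains when $N\geq3$.
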